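\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cto}{\Rightarrow}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CEM}{\mathsf{CEM}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Ant}{\mathcal{A}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{A Generic Complexity Dichotomy for Conditional Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
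\maketitle

\begin{abstract}
We study extensions of the conditional logic $\CK$ by axioms in which all
conditionals have the same variable as their antecedent. We show that a
consistent logic with finitely many such axioms, of any nesting depth, is
coNP-complete if it proves conditional excluded middle, and PSPACE-hard
otherwise. In particular, conditional logic with modus ponens and
conditional excluded middle is coNP-complete, with or without the identity
axiom. This confirms a conjecture of Pattinson and Schr\"oder, who obtained
the upper bound PSPACE. The logics covered by our coNP bound may force
exponentially large models, but we prove that polynomially many types always
suffice. Neither the finiteness of the axiom set nor the restriction to one
antecedent can be dropped.
\end{abstract}

\section{Introduction}

Conditional logics add to propositional logic a binary connective
$A\cto B$, which is used to express counterfactuals, defaults and other
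non-monotonic forms of implication. Which principles are added to the basic
system $\CK$ depends on the application. Three common ones are identity
$(\ID)$, conditional modus ponens $(\MP)$ and conditional excluded middle
$(\CEM)$. Pattinson and Schr\"oder~\cite{PS11} use a general criterion for
cut elimination to give sequent calculi for all eight combinations, and
derive complexity bounds from them. They place $\CK\CEM$ and $\CK\ID\CEM$
in coNP. For $\CK\MP\CEM$ and $\CK\ID\MP\CEM$ they obtain PSPACE, withdraw
an earlier claim of a coNP bound for $\CK\MP\CEM$, and leave the exact
complexity open, suspecting that the claim is true nevertheless.

We show that both logics are coNP-complete, and that this does not depend on
the particular axioms $(\ID)$ and $(\MP)$. Call an axiom
\emph{single-antecedent} if all its conditionals have one and the same
variable as antecedent. Our main result (Theorem~\ref{thm:main}) is that a
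consistent extension of $\CK$ by finitely many single-antecedent axioms is
coNP-complete if it proves $(\CEM)$, and PSPACE-hard if it does not. The
axioms may nest conditionals to any depth. Unless
$\mathrm{NP}=\mathrm{PSPACE}$, conditional excluded middle is therefore
necessary and sufficient for membership in coNP throughout this class.

The upper bound faces two obstacles. First, axioms may require an antecedent
to be evaluated at several worlds, so that a recursive procedure can double
its work at every level of nesting. We charge these evaluations to
occurrences of the antecedent. Where this fails, the world concerned turns
out to be independent of its context, so that one description of it can be
reused. Second, provably equivalent antecedents have to be identified, and a
nondeterministic algorithm for consistency cannot simply verify provable
equivalence. A small model would avoid this problem, but small models need
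not exist (Example~\ref{ex:large}). We construct instead a possibly infinite
model that realises only polynomially many types. The argument is semantic,
and does not use cut elimination.

\paragraph{Related work}
Labelled calculi and PSPACE bounds for several extensions of $\CK$ were
given by Olivetti, Pozzato and Schwind~\cite{OPS07}. Further calculi appear
in~\cite{AOP16,LP11,PP22}; we know of no earlier proof of a bound below
PSPACE for $\CK\MP\CEM$. The coNP bounds of~\cite{PS11} rest on dynamic
programming in the style of Vardi~\cite{Var89}, and our reuse of witnesses
is a semantic form of that idea. Preferential conditional logics, whose
axioms relate different antecedents, are treated in~\cite{FH94}.

A single-antecedent logic resembles a fusion of copies of one modal logic,
and we borrow from the theory of fusions both the tree-like arrangement of
frames and the gluing of models along types~\cite{KW91,BLSW02}. The
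complexity of fusions is classified in~\cite{Spa93,Hem94}. Those results do
not apply directly, because our modalities are indexed by formulas, depend
on the truth values of their indices, and coincide when the indices are
equivalent. Our lower bound adapts Ladner's reduction~\cite{Lad77}. A
comparable gap for unimodal logics, governed by negative introspection, is
established in~\cite{HR07}.

\section{Preliminaries and Notation}

Formulas are built from countably many variables by the grammar
\[ A,B ::= \bot \mid q \mid \neg A \mid A\land B \mid A\cto B. \]
The other propositional connectives are abbreviations, and
$\langle A\rangle B$ stands for $\neg(A\cto\neg B)$. We call $A$ the
\emph{antecedent} and $B$ the \emph{consequent} of $A\cto B$. As
in~\cite{PS11}, $\size(F)$ is the number of nodes in the syntax tree of $F$.
The set of subformulas of $F$ is $\Sub(F)$.

For a set $\Xi$ of axioms, the logic $\Log=\CK+\Xi$ is the least set of
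formulas that contains $\Xi$ and the tautologies, and is closed under
substitution, detachment and the rules
\[
\frac{A\leftrightarrow A'}{(A\cto B)\leftrightarrow(A'\cto B)}
\qquad
\frac{B_1\land\dots\land B_n\to B}
     {(A\cto B_1)\land\dots\land(A\cto B_n)\to(A\cto B)}\quad(n\ge0).
\]
Provably equivalent formulas can be exchanged in any context. A formula $F$
is \emph{consistent} if $\neg F\notin\Log$. The complexity of $\Log$ always
means that of its provability problem.

A \emph{model} consists of a set $W$ of worlds, a Boolean algebra $\Alg$ of
subsets of $W$, a relation $R_X$ on $W$ for every $X\in\Alg$, and a
valuation of the variables in $\Alg$. We require $\Alg$ to be closed under
the box operator of each $R_X$. The model is \emph{full} if $\Alg$ contains
all subsets of $W$. Writing $\sem{A}$ for the truth set of $A$, the formula
$A\cto B$ holds at $x$ if all $R_{\sem{A}}$-successors of $x$ satisfy $B$.
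In an \emph{$\Log$-model}, the axioms in $\Xi$ hold everywhere under all
valuations in $\Alg$. All theorems of $\Log$ then hold everywhere.

We also use the canonical structure of $\Log$; see~\cite{Che75}. Its set
$W^c$ of worlds consists of the maximal consistent sets. We put
$[A]=\{w\mid A\in w\}$, and $w\,R^c_A\,v$ if $B\in v$ whenever
$(A\cto B)\in w$. As for any normal modality, $(A\cto B)\in w$ iff all
$R^c_A$-successors of $w$ contain $B$.

\section{Single-Antecedent Logics}\label{sec:single}

We fix a variable $p$ and abbreviate $p\cto B$ to $\Box B$, with dual
$\Diamond$.

\begin{defn}
A formula is \emph{single-antecedent} if each of its conditional subformulas
has antecedent $p$. A \emph{single-antecedent logic} is a logic $\CK+\Xi$
where $\Xi$ consists of such formulas.
\end{defn}

\noindent
In other words, the axioms are arbitrary unimodal formulas, in which $p$ may
be used to refer to the antecedent.

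\begin{ex}
Identity, modus ponens, conditional excluded middle and conjunctive
sufficiency are single-antecedent:
\[
(\ID)\ \Box p\qquad(\MP)\ \Box q\to(p\to q)\qquad
(\CEM)\ \Box q\lor\Box\neg q\qquad(\CS)\ p\land q\to\Box q.
\]
So are nested principles such as
$(p\cto(p\cto q))\leftrightarrow(p\cto q)$ and $q\to\Box\Diamond q$. The
axiom $(\MOD)$ $(\neg q\cto\bot)\to(p\cto q)$ is not.
\end{ex}

Throughout this section and the next, $\Log=\CK+\Xi$ is a consistent
single-antecedent logic. A \emph{$\Xi$-frame} is a triple $(W,R,X)$ such
that $\Xi$ holds everywhere in the Kripke frame $(W,R)$ under every
valuation that sends $p$ to $X$. The \emph{label} of a point is $1$ if it
lies in $X$, and $0$ otherwise. Disjoint unions and generated subframes of
$\Xi$-frames are $\Xi$-frames. A full model is an $\Log$-model iff all its
triples $(W,R_X,X)$ are $\Xi$-frames.

Our first lemma provides relations for those antecedents in which we have no
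interest.

\begin{lem}\label{lem:default}
For each $b\in\{0,1\}$ there is a one-point $\Xi$-frame with label $b$.
\end{lem}
\begin{proof}
Put $P_0=\bot$ and $P_1=\top$. The modal formulas that become theorems of
$\Log$ when $\Box B$ is read as $P_b\cto B$ form a consistent normal modal
logic. It contains the axioms in $\Xi$ with $P_b$ in place of $p$. By
Makinson's theorem~\cite{Mak71}, every consistent normal modal logic is
valid in the reflexive or in the irreflexive one-point frame.
\end{proof}

\noindent
(For arbitrary extensions of $\CK$, the analogue of Makinson's theorem
fails~\cite{RW26}.) Fix one such frame for each label. For $X\subseteq W$,
the \emph{default relation} $D_X$ makes $(W,D_X,X)$ a disjoint union of
copies of these two frames. Its box operator is $Y\mapsto Y\cup Z$, where
$Z$ is one of $\emptyset$, $X$, $W\setminus X$, $W$. Hence it preserves every
Boolean algebra containing $X$.

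\medskip
\emph{From here to the end of Section~\ref{sec:types} we assume that $\Xi$
is finite and contains $(\CEM)$.} Every point of a $\Xi$-frame then has at
most one successor. Let $d\ge1$ bound the modal depth of the axioms. The
truth of an axiom at a point depends only on the at most $d+1$ points
reachable from it in at most $d$ steps. The next lemma is the usual
canonicity argument for logics of bounded branching~\cite{Bel88}.

\begin{lem}\label{lem:canonical}
For every formula $A$, the triple $(W^c,R^c_A,[A])$ is a $\Xi$-frame.
\end{lem}
\begin{proof}
By $(\CEM)$, the relation $R^c_A$ is a partial function. Since $\Log$ is
closed under substitution, the axioms hold under every valuation that sends
$p$ to $[A]$ and the other variables to sets of the form $[B]$. On finitely
many maximal consistent sets, any valuation sending $p$ to $[A]$ agrees with
one of these.
\end{proof}

A \emph{chain} is a $\Xi$-frame generated by one point. We number its points
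$0,1,2,\dots$ in the order in which they are reached. If there is a last
point, it either has no successor or closes a cycle. Long chains can be cut
short without disturbing a given initial part.

\begin{lem}\label{lem:short}
There is a constant $c$ with the following property. For every chain $C$ and
every $m\ge0$ there is a chain $C'$ with at most $m+c$ points, such that the
points of $C'$ are an initial segment of those of $C$, with the same labels,
and the points $i\le m$ have the same successors in $C'$ as in $C$.
\end{lem}
\begin{proof}
Put $c=(d+1)(2^{d+1}+1)+1$. If $C$ has at most $m+c$ points, take $C'=C$.
Otherwise divide $m+1,\dots,m+c-1$ into intervals of length $d+1$. Two of
them, starting at $i<j$ say, carry the same sequence of labels. Let $C'$
consist of $0,\dots,j-1$, and make $i$ the successor of $j-1$. The resulting
cycle has length at least $d+1$. So for each $k<j$, the first $d+1$ points
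on the path from $k$ in $C'$ are distinct, and they carry the labels of
$k,\dots,k+d$ in $C$. Thus $C'$ is a $\Xi$-frame.
\end{proof}

We can now define the certificates that our algorithm will guess.

\begin{defn}\label{def:quasi}
Let $T$ be a set of subsets of $\Sub(F)$, and write
$T_A=\{t\in T\mid A\in t\}$. Suppose that $T_F\neq\emptyset$, and that each
$t\in T$ respects the truth tables of $\bot$, $\neg$ and $\land$ on
$\Sub(F)$. A \emph{quasi-model} for $F$ consists of such a set $T$ and, for
each $t\in T$ and each set $Y=T_A$ with $A$ an antecedent in $F$, a finite
chain $C(t,Y)$ with a map $\lambda$ from its points to $T$, such that
\begin{enumerate}[(1)]
\item $\lambda(0)=t$, and a point $i$ has label $1$ iff $\lambda(i)\in Y$;
\item for all points $i$ and all $(A'\cto B)\in\Sub(F)$ with $T_{A'}=Y$, we
have $(A'\cto B)\in\lambda(i)$ iff $i$ has no successor or its successor $j$
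satisfies $B\in\lambda(j)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:quasi}
A formula that has a quasi-model is consistent.
\end{lem}
\begin{proof}
We glue along types as in~\cite{BLSW02}. Put $W=T\times\mathbb N$. Given
$Y$, take the disjoint union of countably infinitely many copies of each
chain $C(t,Y)$. Every element of $T$ is the $\lambda$-value of countably
infinitely many of its points. We can therefore identify the union with $W$
in such a way that $\lambda$ becomes the first projection. This defines
$R_X$ for $X=Y\times\mathbb N$, and $(W,R_X,X)$ is a $\Xi$-frame by~(1). For
all other $X\subseteq W$ put $R_X=D_X$. Let $q$ hold at $(t,k)$ iff
$q\in t$. This is a full $\Log$-model, and induction using~(2) gives
$\sem{B}=T_B\times\mathbb N$ for all $B\in\Sub(F)$.
\end{proof}

\section{Generic Models with Few Types}\label{sec:types}

For the converse we need a small quasi-model. The following two examples
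show the difficulties involved.

\begin{ex}
In $\CK\ID\MP\CEM$, the formula $\neg B\land\langle A\rangle B$ forces $A$
to be false at the present world and true at the selected one. One
occurrence of $A$ thus causes two evaluations, and $A$ may itself be of this
shape. However, the selected world only has to satisfy $A$ and $B$, whatever
holds at the present world. To pass on information about the present world,
one needs a second conditional with an equivalent antecedent, and this
supplies a second occurrence to pay for the second evaluation.
\end{ex}

\begin{ex}\label{ex:large}
Let $\Xi$ consist of $(\CEM)$, $q\to\Box\Diamond q$ and $\Diamond\top\to p$.
In a full $\Log$-model, each $R_X$ is an involution on a subset of $X$. Put
$F_0=\top$ and $F_{k+1}=q_k\land\langle F_k\rangle\neg q_k$. Then
$\sem{F_{k+1}}\subseteq\sem{F_k}\cap\sem{q_k}$, and $R_{\sem{F_k}}$ maps
$\sem{F_{k+1}}$ injectively into $\sem{F_k}\setminus\sem{q_k}$. So a full
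$\Log$-model satisfying $F_n$ has at least $2^n$ worlds, although
$\size(F_n)=O(n)$. Such a model exists. Take the assignments to
$q_0,\dots,q_{n-1}$ as worlds, and let $X_k$ consist of those that make
$q_0,\dots,q_{k-1}$ true. For $k<n$ let $R_{X_k}$ flip $q_k$ on $X_k$, and
let all other relations be empty. Then $\sem{F_k}=X_k$.
\end{ex}

We therefore describe large models by small objects, called plans. We first
show that a small plan yields few types, and then that small plans exist.
Fix a finite set $\Phi$ of formulas that is closed under subformulas. Let
$\ell$ bound the sizes of its elements, and let $\Ant$ be the set of
antecedents of conditionals in $\Phi$. The \emph{$\Phi$-type} of a world is
the set of formulas in $\Phi$ that hold there.

\subsection{Plans and their Unfoldings}

\begin{defn}
A \emph{plan} consists of a set of \emph{sorts}. Each sort $s$ has a partial
truth assignment $t_s\colon\Phi\rightharpoonup\{0,1\}$ and an \emph{entry}
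$e(s)\in\Ant\cup\{*\}$. For some of the $A\in\Ant\setminus\{e(s)\}$, it also
has a chain $C(s,A)$ whose points $i$ carry sorts $s_i$, where $s_0=s$ and
$e(s_i)=A$ for $i\ge1$. We impose three conditions.
\begin{enumerate}[(P1)]
\item If $t_s$ is defined on $\bot$, on a negation or on a conjunction, then
it is defined on the immediate subformulas and respects the truth table.
\item If $t_s(A\cto B)$ is defined, then $e(s)=A$ or $C(s,A)$ is present.
\item At each point $i$ of $C(s,A)$, the value $t_{s_i}(A)$ is defined and
equals the label of $i$. If $t_{s_i}(A\cto B)$ is defined, then it is $1$
when $i$ has no successor; when $i$ has successor $j$, then $t_{s_j}(B)$ is
defined and equal to it.
\end{enumerate}
Sorts with entry $*$ are \emph{initial}. The \emph{size} of the plan is the
number of its sorts plus the total number of points in its chains.
\end{defn}

The worlds of the \emph{unfolding} of a plan are finite sequences, defined
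inductively. Every initial sort $s$ is an \emph{initial} world of sort $s$.
If $x$ has sort $s$ and $i\ge1$ is a point of $C(s,A)$, then the sequence
$x(A,i)$ is a world of sort $s_i$. We put $x(A,0)=x$. The worlds $x(A,i)$,
$i\ge0$, form a copy of $C(s,A)$, which we call an \emph{$A$-component} with
\emph{root} $x$. We write $t_x$ and $e(x)$ for the data of the sort of $x$.
A world with entry $A$ lies in an $A$-component but is not the root of one,
so distinct $A$-components are disjoint.

Truth of formulas in $\Phi$ is defined by recursion. A variable $q$ holds at
$x$ iff $t_x(q)=1$. Once $\sem{A}$ is defined for $A\in\Ant$, we let $R_A$
be the successor relation on the $A$-components, and the default relation
$D_{\sem{A}}$ on the remaining worlds. Then $A\cto B$ holds at $x$ iff $B$
holds at all $R_A$-successors of $x$.

\begin{lem}\label{lem:truth}
Whenever $t_x(G)$ is defined, it is the truth value of $G$ at $x$. For each
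$A\in\Ant$, the unfolding with the relation $R_A$ and the set $\sem{A}$ is a
$\Xi$-frame.
\end{lem}
\begin{proof}
The first claim follows by induction on $G$. The propositional cases use
(P1). If $t_x(A\cto B)$ is defined, then $x$ lies in an $A$-component by
(P2), and (P3) applies. By the first claim and (P3), the labels in
$A$-components are the truth values of $A$. The frame in the second claim is
therefore a disjoint union of chains and default points.
\end{proof}

We record how one can travel in an unfolding. Let $x\cdot A$ be the
successor of $x$ in its $A$-component if there is one, and let $x\cdot A=x$
otherwise. The step from $x$ to $x\cdot A$ is a \emph{move}, and a sequence
of consecutive moves is a \emph{walk}. We extend the notation to
$x\cdot\pi$ for words $\pi$ over $\Ant$. Let $W_z$ be the set of worlds
having $z$ as a prefix, including $z$ itself.

For an $A$-component $K$ with root $y$, let $\rho_K$ send the worlds in
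$W_{y(A,i)}$ to $y(A,i)$ for each $i\ge1$, and all other worlds to $y$. Then
$\rho_K$ is the identity on $K$ and is constant on every other component.
Together with the definition of the unfolding, this gives:
\begin{enumerate}[(T1)]
\item $\rho_K$ turns any walk into a walk in $K$, namely the sequence of its
moves within $K$.
\item The only move that can leave $W_z$ is the one from $z$ to
$z\cdot e(z)$. No move leaves $W_z$ if $z$ is initial.
\item A move that leaves $W_{y,A}:=\bigcup_{i\ge1}W_{y(A,i)}$ ends at $y$.
\end{enumerate}
The reason why there are few types is that a walk back to an ancestor can be
retraced.

\begin{lem}\label{lem:retrace}
If $x,x'\in W_z$ and $x\cdot\pi=x'\cdot\pi=z$, then $x=x'$.
\end{lem}
\begin{proof}
Chains are generated by their point $0$, so $x$ is reachable from $z$. Hence
the walk from $x$ along $\pi$ is part of a closed walk. Consider one of its
moves, from $u$ to $u\cdot A$. We claim that $u$ is a periodic point of the
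function $v\mapsto v\cdot A$. This is clear if $u\cdot A=u$. Otherwise $u$
lies in an $A$-component, and by (T1) the move belongs to a closed walk
within that component, which proves the claim. The same holds for the walk
from $x'$. A function is injective on its periodic points. Reading $\pi$
backwards from $z$, we conclude that the two walks coincide.
\end{proof}

\begin{prop}\label{prop:few}
The unfolding of a plan of finite size $N$ realises at most $N\ell|\Phi|$
different $\Phi$-types.
\end{prop}
\begin{proof}
The \emph{word} of a subformula occurrence in $G\in\Phi$ lists, outermost
first, the antecedents of those conditionals in whose consequent the
occurrence lies. The set $\Pi$ of all these words is closed under prefixes
and has at most $\ell|\Phi|$ elements.

Let the \emph{kind} of a world $u$ consist of its sort and the information,
for each $A\in\Ant$, whether $u$ lies in an $A$-component and whether it has
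a successor there. The type of $x$ is determined by the kinds of the worlds
$x\cdot\pi$, $\pi\in\Pi$. Indeed, by induction these kinds determine the
value at $x\cdot\pi$ of each occurrence with word $\pi$. For an occurrence
of $A\cto B$, note that $A$ has word $\pi$ and $B$ has word $\pi A$, and
that the value of $A\cto B$ at $u$ is determined by the kind of $u$, the
value of $A$ at $u$, and the value of $B$ at $u\cdot A$.

Given $x$, let $z$ be the shortest prefix of $x$ that has the form
$x\cdot\pi$ with $\pi\in\Pi$. It exists because $\Pi$ contains the empty
word. If $z$ is initial, then $x$ is determined by the pair $(z,\pi)$, by
Lemma~\ref{lem:retrace}.

Otherwise $z=y(A,i)$ with $i\ge1$. No word in $\Pi$ leads from $x$ to $y$.
As $\Pi$ is closed under prefixes, (T3) shows that all worlds $x\cdot\pi'$
with $\pi'\in\Pi$ lie in $W_{y,A}$. Fix in advance one world $y_s$ of each
sort $s$ that occurs, and let $s$ be the sort of $y$. Replacing the prefix
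$y$ by $y_s$ gives a bijection $W_{y,A}\to W_{y_s,A}$. It preserves kinds
and commutes with the moves that stay in $W_{y,A}$. So the image $x'$ of $x$
has the same type as $x$. Moreover $x'\in W_{y_s(A,i)}$ and
$x'\cdot\pi=y_s(A,i)$. By Lemma~\ref{lem:retrace}, $x'$ is determined by
$(s,A,i)$ and $\pi$.

There are at most $N$ initial sorts and triples $(s,A,i)$ altogether, so
there are at most $N|\Pi|$ types.
\end{proof}

\subsection{Construction of Small Plans}

We extract a small plan from the \emph{canonical plan}. The sorts of the
latter are the pairs $(w,e)$ with $w\in W^c$ and $e\in\Ant\cup\{*\}$. Such a
sort has entry $e$, and its assignment is total and given by membership in
$w$. For every $A\in\Ant\setminus\{e\}$, its chain is the one generated by
$w$ in $(W^c,R^c_A,[A])$, where a point $v\ne w$ carries the sort $(v,A)$.
By Lemma~\ref{lem:canonical} this is a plan. In this subsection, worlds are
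those of its unfolding. Each of them lies in an $A$-component for every
$A\in\Ant$.

\begin{defn}
Let $r$ be a world, and let $\Gamma\subseteq\Phi$ have one or two elements.
The \emph{evaluation} $E$ of $(r,\Gamma)$ is the least set that contains
$(r,G)$ for all $G\in\Gamma$ and obeys the following rules.
\begin{enumerate}[(E1)]
\item With $(x,\neg G)$ it contains $(x,G)$. With $(x,G\land H)$ it contains
$(x,G)$ and $(x,H)$.
\item With $(x,A\cto B)$ it contains $(x,A)$ and, if $x$ has a successor $y$
in its $A$-component, also $(y,A)$ and $(y,B)$.
\end{enumerate}
A pair $(x,A\cto B)\in E$ is an \emph{$A$-request} with \emph{source} $x$
and \emph{target} $y$, if $y$ exists. A world is \emph{used} if it occurs in
$E$. We call $(r,\Gamma)$ a \emph{seed} if $r$ is not the source of an
$e(r)$-request; this is automatic when $r$ is initial.

An \emph{exit} of a seed is a world $y\in W_r\setminus\{r\}$ that is the
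target of exactly one $e(y)$-request and the source of no $e(y)$-request.
The \emph{core} of the seed consists of the used worlds that lie in no set
$W_y$ with $y$ an exit.
\end{defn}

\noindent
Evaluations are finite, since the rules pass to proper subformulas, but they
may be exponentially large. The next lemma shows that an evaluation can be
restarted at each exit, and that the part before the exits is linear.

\begin{lem}\label{lem:core}
Let $(r,\Gamma)$ be a seed.
\begin{enumerate}[\em(1)]
\item Suppose that an $A$-component $K$ contains the source of an
$A$-request. Then the sources of $A$-requests in $K$ are its points
$0,\dots,m$, for some $m$. The used points of $K$ are these and, if it
exists, the point $m+1$.
\item If $y$ is an exit and $(x,A\cto B)$ is the $e(y)$-request with target
$y$, then $(y,\{A,B\})$ is a seed.
\item The core has at most $2\ell$ worlds.
\end{enumerate}
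\end{lem}
\begin{proof}
(1) Every used world is reached from $r$ by a walk in which each move, from
$u$ to $u\cdot A'$, starts at the source of an $A'$-request. By (T2) and the
definition of seeds, these walks stay in $W_r$. The only component that
meets $W_r$ and has its root outside $W_r$ is the $e(r)$-component of $r$,
which meets $W_r$ in $r$ alone. So the root of $K$ lies in $W_r$, and
$\rho_K(r)$ is this root. If the point $i$ of $K$ is used, then (T1) gives a
walk in $K$ from $0$ to $i$. It must make the moves starting at
$0,\dots,i-1$, so these points are sources of $A$-requests. The claim
follows, as sources and targets are used.

(2) The evaluation of $(y,\{A,B\})$ is contained in $E$, and $y$ is not the
source of an $e(y)$-request in $E$.

(3) Let $E_0$ consist of the pairs in $E$ whose world is in the core. Let
$n(G)$ be the number of pairs $(x,G)\in E_0$, and let $\delta_G$ be $1$ if
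$G\in\Gamma$ and $0$ otherwise. We claim that
\begin{equation}\label{eq:count}
n(G)\le\delta_G+n(\neg G)+\sum_H\bigl(n(G\land H)+n(H\land G)
+n(H\cto G)+n(G\cto H)\bigr).
\end{equation}
By (T2), a pair whose world lies in $W_y$ for an exit $y$ generates only
pairs with worlds in $W_y$. So every pair in $E_0$ is a starting pair or is
generated by a pair in $E_0$. Each argument of a negation or conjunction,
and each consequent, gives rise to at most one pair. To prove
\eqref{eq:count}, it remains to show that the pairs $(x,G)\in E_0$ generated
with $G$ as an antecedent are no more numerous than the $G$-requests in
$E_0$.

We count separately in each $G$-component $K$ that contains the source of
such a request. No prefix of the root of $K$ is an exit, so a used point of
$K$ is in the core unless it is itself an exit. Take $m$ as in~(1). The
points $0,\dots,m$ are in the core, and each is the source of at least one
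$G$-request. The only other point of $K$ that can be in the core is $m+1$.
If it is, then it is not an exit, so it is the target of at least two
$G$-requests, both with source $m$. Thus $K$ has at least as many
$G$-requests in $E_0$ as it has points in the core. This proves
\eqref{eq:count}.

The number $o(G)$ of occurrences of $G$ in the formulas of $\Gamma$
satisfies \eqref{eq:count} with equality. Downward induction on $\size(G)$
gives $n(G)\le o(G)$. Hence
$|E_0|\le\sum_{G\in\Gamma}\size(G)\le2\ell$.
\end{proof}

\begin{prop}\label{prop:small}
There is a plan of size polynomial in $|\Phi|+\ell$ in which every
consistent formula of $\Phi$ has value $1$ in some initial sort.
\end{prop}
\begin{proof}
The \emph{signature} of a seed $(r,\Gamma)$ consists of $e(r)$, the set
$\Gamma$, and the restriction of $t_r$ to $\Gamma$. There are
$O(|\Phi|^3)$ signatures. Choose one seed for each signature that occurs.

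The sorts of the new plan are the pairs $(\sigma,x)$, where $\sigma$ is a
chosen seed and $x$ is in its core. The entry of $(\sigma,x)$ is $e(x)$. Its
assignment is $t_x$, restricted to those $G$ for which $(x,G)$ is in the
evaluation of $\sigma$. For any seed $(r,\Gamma)$, let
$\mathsf{rep}(r,\Gamma)$ be the sort $(\sigma,r')$, where
$\sigma=(r',\Gamma)$ is the chosen seed of the same signature. This sort has
entry $e(r)$, its assignment agrees with $t_r$ on $\Gamma$, and it assigns
no value to any conditional with antecedent $e(r)$.

The sort $(\sigma,x)$ receives a chain for $A\ne e(x)$ exactly when $x$ is
the source of an $A$-request of $\sigma$. In that case $x$ is the root of
its $A$-component $K$. Take $m$ as in Lemma~\ref{lem:core}(1), and let the
chain be the shortening of $K$ given by Lemma~\ref{lem:short}. To its point
$i$, which corresponds to the world $y=x(A,i)$, we attach the sort
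\[
s_i=\begin{cases}
(\sigma,y)&\text{if $y$ is in the core,}\\
\mathsf{rep}(y,\{A,B\})&\text{if $y$ is an exit whose $A$-request has
consequent $B$,}\\
\mathsf{rep}(y,\{A\})&\text{if $y$ is not used.}
\end{cases}
\]
The cases are exhaustive because $x$ is in the core. In the second case we
have a seed by Lemma~\ref{lem:core}(2). In the third we have a seed because
no subformula of $A$ has antecedent $A$.

Condition (P1) follows from (E1), and (P2) holds by construction. For (P3),
note that $s_i$ always gives $A$ the value $t_y(A)$, which is the label of
$i$. In the first case this is because $y$ is the source or target of an
$A$-request. Now suppose that $s_i$ gives a value to $A\cto B$. Then we are
in the first case and $i\le m$, so $i$ has the same successor as in $K$. If
there is none, the value is $1$ by (P3) for the canonical plan. If the
successor is $j$, then $x(A,j)$ is the target of the request $(y,A\cto B)$.
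It is either in the core, or an exit for which this is the unique request.
Either way $s_j$ gives $B$ the value $t_{x(A,j)}(B)$, and this equals
$t_y(A\cto B)$ by (P3) for the canonical plan.

By Lemma~\ref{lem:core}(3), each chosen seed contributes at most $2\ell$
sorts. Each sort has at most $|\Phi|$ chains, of at most $2\ell+c$ points
each. So the plan has polynomial size. Finally, a consistent $G\in\Phi$
belongs to some $w\in W^c$. For the initial world $r=(w,*)$, the sort
$\mathsf{rep}(r,\{G\})$ is initial and gives $G$ the value $1$.
\end{proof}

\subsection{Equivalent Antecedents}

An unfolding has one relation for each formula in $\Ant$, whereas a model
has one for each truth set. We reconcile the two by passing to shortest
equivalent formulas. These occur only in the existence proof below, and the
algorithm never has to compute them.

\begin{thm}\label{thm:quasi}
Every consistent formula $F$ has a quasi-model of size polynomial in
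$\size(F)$.
\end{thm}
\begin{proof}
Well-order the formulas by size, breaking ties lexicographically in prefix
notation. Let $B^\circ$ be the least formula provably equivalent to $B$.
Replacing a subformula by an earlier formula makes the whole formula
earlier. Hence every subformula of a formula $B^\circ$ is least in its own
equivalence class, and distinct such subformulas are never equivalent.

Put $n=\size(F)$ and $\Phi_0=\bigcup_{B\in\Sub(F)}\Sub(B^\circ)$. This set
has at most $n^2$ elements, each of size at most $n$. Let $\Ant$ be its set
of antecedents, and obtain $\Phi$ by adding $\neg A'$ and $A\land\neg A'$
for all $A,A'\in\Ant$. This adds no antecedents. Consider the unfolding of
the plan from Proposition~\ref{prop:small}, and let $W$ be its set of
worlds. By Lemma~\ref{lem:truth}, every consistent formula of $\Phi$ holds
somewhere in it.

If $A,A'\in\Ant$ are distinct, then $A\land\neg A'$ or $A'\land\neg A$ is
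consistent, so $\sem{A}\ne\sem{A'}$. We may therefore put $R_{\sem{A}}=R_A$
for $A\in\Ant$, and $R_X=D_X$ for all other $X\subseteq W$. By
Lemma~\ref{lem:truth} the result is a full $\Log$-model, and by induction
the formulas of $\Phi$ keep their truth sets in it. Soundness gives
$\sem{B}=\sem{B^\circ}$ for all $B\in\Sub(F)$. So $F$ holds somewhere, and
the $\Phi$-type of a world determines its $\Sub(F)$-type. By
Proposition~\ref{prop:few}, the set $T$ of realised $\Sub(F)$-types has
polynomial size.

Let $t\in T$ and $Y=T_A$, and put $X=\sem{A}$. Choose a world of type $t$.
Let $C(t,Y)$ be the chain that it generates in $(W,R_X,X)$, and let
$\lambda$ assign to each point its type. This chain is a single point or
part of a component, so it has polynomial size. Since $T_{A'}=Y$ implies
$\sem{A'}=X$, the conditions of Definition~\ref{def:quasi} hold.
\end{proof}

\section{Complexity of Provability}

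The upper bound is now a matter of guessing a quasi-model.

\begin{thm}\label{thm:upper}
Let $\Xi$ be a finite set of single-antecedent axioms. If $\Log=\CK+\Xi$ is
consistent and proves $(\CEM)$, then $\Log$ is coNP-complete.
\end{thm}
\begin{proof}
We may add $(\CEM)$ to $\Xi$. By Lemma~\ref{lem:quasi} and
Theorem~\ref{thm:quasi}, a formula is consistent iff it has a quasi-model of
polynomial size. The conditions on a quasi-model can be checked in
polynomial time. In particular, to check that a proposed chain is a
$\Xi$-frame, we inspect at each point a constant number of valuations on at
most $d+1$ points. So consistency is in NP. For hardness, a consistent logic
that is closed under substitution and contains the tautologies has no other
conditional-free theorems.
\end{proof}

For the lower bound we use a variant of Ladner's encoding~\cite{Lad77}. Let
$\Theta=Q_1q_1\dots Q_nq_n\,H$ be a closed quantified Boolean formula with
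$H$ propositional, and let $\Theta_i$ arise from it by deleting the first
$i$ quantifiers. Given operators $\Box_1,\dots,\Box_n$ with duals
$\Diamond_i$, put $G_n=H$ and
\[
G_{i-1}=\Diamond_iq_i\land\Diamond_i\neg q_i\land
\bigwedge_{j<i}\bigl((q_j\to\Box_iq_j)\land(\neg q_j\to\Box_i\neg q_j)\bigr)
\land M_iG_i,
\]
where $M_i$ is $\Box_i$ if $Q_i=\forall$ and $\Diamond_i$ if $Q_i=\exists$.
The size of $G_0$ is polynomial in that of $\Theta$.

\begin{lem}\label{lem:qbf}
Interpret each $\Box_i$ by a relation $R_i$ in a Kripke model.
\begin{enumerate}[\em(1)]
\item If $G_i$ holds at $x$, then $\Theta_i$ is true under the values of
$q_1,\dots,q_i$ at $x$.
\item Let $Z_0,\dots,Z_n$ be sets of worlds. Suppose that the
$R_i$-successors of each $x\in Z_{i-1}$ lie in $Z_i$, agree with $x$ on
$q_1,\dots,q_{i-1}$, and exhibit both values of $q_i$. Then the converse
of~{\em(1)} holds for all $x\in Z_i$.
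\end{enumerate}
\end{lem}
\begin{proof}
Both claims follow by downward induction on $i$. The conjuncts of $G_{i-1}$
other than the last say precisely that the $R_i$-successors keep the values
of $q_1,\dots,q_{i-1}$ and exhibit both values of $q_i$.
\end{proof}

\begin{thm}\label{thm:lower}
Every single-antecedent logic $\Log$ that does not prove $(\CEM)$ is
PSPACE-hard.
\end{thm}
\begin{proof}
Take fresh variables $p_1,\dots,p_n$ and read $\Box_iB$ as $p_i\cto B$. We
show that $G_0$ is consistent iff $\Theta$ is true. This suffices, as PSPACE
is closed under complement. If $G_0$ is consistent, apply
Lemma~\ref{lem:qbf}(1) to the canonical relations $R^c_{p_i}$.

For the converse we build an $\Log$-model as a product. Since $(\CEM)$ is
not provable, some $w\in W^c$ has $R^c_p$-successors both inside and outside
$[q]$. Let $W=(W^c)^n$, and let $\Alg$ be the Boolean algebra of finite
unions of sets $[B_1]\times\dots\times[B_n]$. Let $R_i$ change the $i$-th
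coordinate along $R^c_p$ and fix the others. Its diamond preserves unions
and acts on the $i$-th factor alone, so $\Alg$ is closed under it. The sets
$X_i=\{x\mid x_i\in[p]\}$ are pairwise distinct, because $p$ and $\neg p$
are both consistent. Put $R_{X_i}=R_i$, and $R_X=D_X$ for all other
$X\in\Alg$.

Fixing all coordinates except the $i$-th gives a generated subframe of
$(W,R_i)$ that is isomorphic to $(W^c,R^c_p)$. On it, the members of $\Alg$
cut out sets of the form $[B]$, and $X_i$ cuts out $[p]$. As $\Log$ is
closed under substitution, the axioms hold there under every valuation in
$\Alg$ that sends $p$ to $X_i$. For the other values of $p$ they hold by
Lemma~\ref{lem:default}. So we have an $\Log$-model.

Interpret $p_i$ by $X_i$ and $q_i$ by $\{x\mid x_i\in[q]\}$. The sets
$Z_i=\{x\mid x_j=w\text{ for all }j>i\}$ satisfy the hypothesis of
Lemma~\ref{lem:qbf}(2). If $\Theta$ is true, then $G_0$ holds at
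$(w,\dots,w)$ and is therefore consistent.
\end{proof}

\noindent
Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} give the dichotomy.

\begin{thm}\label{thm:main}
Let $\Log$ be a consistent extension of $\CK$ by finitely many
single-antecedent axioms. Then $\Log$ is coNP-complete if it proves
$(\CEM)$, and PSPACE-hard otherwise.
\end{thm}

\section{Applications and Limits}

We first instantiate the dichotomy to the standard axioms.

\begin{cor}\label{cor:standard}
Let $\Xi\subseteq\{\ID,\MP,\CS,\CEM\}$. Then $\CK+\Xi$ is coNP-complete if
$\CEM\in\Xi$, and PSPACE-hard otherwise. In particular, $\CK\MP\CEM$ and
$\CK\ID\MP\CEM$ are coNP-complete.
\end{cor}
\begin{proof}
All these logics are consistent, since material implication satisfies all
four axioms. Consider a point with label $0$ and two successors with label
$1$, each of which is its own only successor. This frame validates $(\ID)$,
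$(\MP)$ and $(\CS)$ but not $(\CEM)$, and default relations extend it to a
full model of those three axioms. So $(\CEM)$ is provable only if it belongs
to $\Xi$.
\end{proof}

\noindent
With the PSPACE upper bounds for the four logics without
$(\CEM)$~\cite{OPS07,PS11}, this determines the exact complexity of all
eight conditional logics treated in~\cite{PS11}. We next show that both
restrictions on the axioms in Theorem~\ref{thm:upper} are needed.

\begin{prop}\label{prop:limits}\hfill
\begin{enumerate}[\em(1)]
\item There are undecidable single-antecedent logics that prove $(\CEM)$.
\item The logic $\CK+\{\ID,\CEM,\MOD\}$ is PSPACE-hard.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $k\ge1$ let $\alpha_k$ be
$\neg(p\land\Diamond(\neg p\land\dots\land\Diamond(\neg p\land\Diamond p)\dots))$
with $k$ occurrences of $\neg p$. It forbids paths with label sequence
$10^k1$. For a set $S$ of positive integers, put
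$\Log_S=\CK+(\{\CEM\}\cup\{\alpha_k\mid k\in S\})$. A finite path with
labels $10^k1$ validates $(\CEM)$ and all $\alpha_j$ with $j\neq k$, and it
refutes $\alpha_k$. If $k\notin S$, it becomes an $\Log_S$-model when all
other relations are taken to be empty. So $\alpha_k\in\Log_S$ iff $k\in S$,
and we choose $S$ undecidable.

(2) Read every $\Box_iB$ as $\neg B\cto\bot$, which is Lewis's outer
necessity~\cite{Lew73}. If this formula belongs to $w\in W^c$, then by
$(\MOD)$ all $R^c_A$-successors of $w$ contain $B$, for all $A$. If it does
not, then $w$ has an $R^c_{\neg B}$-successor, which contains $\neg B$ by
$(\ID)$. So $\Box_i$ is the box of $\bigcup_AR^c_A$. By
Lemma~\ref{lem:qbf}(1), consistency of $G_0$ implies the truth of $\Theta$.

Conversely, take the complete binary tree of height $n$, and let $R_X$ lead
from a node to its leftmost child in $X$, if there is one. This validates
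the three axioms, and $\Box_i$ becomes the box of the child relation. Let
$q_j$ hold at the nodes whose $j$-th step from the root is to the right.
Lemma~\ref{lem:qbf}(2) applies to the levels of the tree, so $G_0$ holds at
the root if $\Theta$ is true.
\end{proof}

\begin{rem}
In the second case of Theorem~\ref{thm:main} there is no general upper
bound. Let $\Xi$ be a finite axiomatisation, not using $p$, of an
undecidable normal modal logic~\cite{Isa77}. Its canonical general frame,
with the same relation for every $X$, is a model of $\CK+\Xi$. Hence a
$p$-free modal formula is provable in $\CK+\Xi$ iff it is a theorem of the
modal logic, and $\CK+\Xi$ is undecidable as well.
\end{rem}

\section{Conclusions}

For consistent, finitely axiomatised single-antecedent logics, the presence
of conditional excluded middle separates coNP-completeness from
PSPACE-hardness. This settles the complexity of $\CK\MP\CEM$ and
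$\CK\ID\MP\CEM$, and it covers nested axioms, including some that exclude
models of polynomial size. The upper bound combines a linear count of the
evaluations that depend on their context with a polynomial count of the
types in an unfolding.

Our method gives certificates of consistency rather than proofs, and we do
not provide cut-free calculi for the logics with nested axioms. It also
remains to determine which axioms relating several antecedents are
compatible with a coNP bound; Proposition~\ref{prop:limits} shows that some
are not, unless $\mathrm{NP}=\mathrm{PSPACE}$.

\end{document}
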